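\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thm-restate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\fO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Wone}{\ensuremath{\mathsf{W}[1]}}
\newcommand{\FPT}{\ensuremath{\mathsf{FPT}}}
\newcommand{\CSP}{\textsc{Binary CSP}}
\newcommand{\cnt}{\#\pi(\tau)}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}

\title{The Approximability Threshold for Counting Permutation Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number of copies of a length-$k$ pattern in a length-$n$ permutation can be approximated within a factor $n^{k/2}$ by one call to the pattern detection algorithm of Guillemot and Marx (2014).
Opler (2026) proved that the factor $n^{(1/2-\eps)k}$ is \Wone-hard to achieve, and that it requires time $n^{\Omega(k/\log k)}$ under the Exponential Time Hypothesis, whose refutation has since been announced.
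This leaves open the factors $n^{k/2-t}$ with $t=o(k)$.

We show that the transition from easy to hard happens near $t=\sqrt k$.
We give a deterministic $n^{k/2-t}$-approximation in time $2^{\fO(k^3)}\cdot n^{1+\fO(t^2/k)}$, which is fixed-parameter tractable for $t=\fO(\sqrt k)$.
Under the Satisfiability Hypothesis, for $t\ge k^{1/2+\eps}$ and any $\delta>0$, no algorithm achieves this factor in time $2^{k^{\fO(1)}}\cdot n^{\fO(1+t^{2-\delta}/k)}$.
Moreover, the task is \Wone-hard whenever $t/k^{2/3}$ is unbounded.
Finally, we give unconditional reductions to and from binary constraint satisfaction.
They show that hardness for smaller $t$ would yield stronger lower bounds for that problem.
\end{abstract}

\section{Introduction}

Let $\pi=\pi_1,\dots,\pi_k$ and $\tau=\tau_1,\dots,\tau_n$ be permutations, called the \emph{pattern} and the \emph{text}.
A \emph{copy} of $\pi$ in $\tau$ is a subsequence of $\tau$ whose entries are ordered in the same way as those of $\pi$.
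We study how accurately the number $\cnt$ of copies can be estimated in a given amount of time.
An algorithm has \emph{multiplicative error} $F$ if its output always lies between $\cnt/F$ and $F\cdot\cnt$.
We first recall what is known about detection and counting.

\paragraph{Pattern matching.}
Deciding whether a copy exists is $\mathsf{NP}$-complete~\cite{BBL}, but it is fixed-parameter tractable (FPT) with respect to $k$.
Guillemot and Marx~\cite{GM} solved it in time $2^{\fO(k^2\log k)}\cdot n$, and a bound of Fox~\cite{Fox} lowers this to $2^{\fO(k^2)}\cdot n$.
Their algorithm repeatedly merges rows and columns of the text.
If it gets stuck, the Marcus--Tardos theorem~\cite{MT} guarantees a copy.
Otherwise it obtains a decomposition that supports dynamic programming.
This idea later grew into twin-width~\cite{BKTW}.

\paragraph{Pattern counting.}
Berendsohn, Kozma and Marx~\cite{BKM} treated copies as solutions of a constraint satisfaction problem and counted them exactly in time $n^{k/4+o(k)}$.
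Gaspers~\cite{Gaspers} recently lowered the constant $1/4$ to $253/1215$.
Berendsohn, Kozma and Marx also ruled out time $f(k)\cdot n^{o(k/\log k)}$ under the Exponential Time Hypothesis (ETH).

\paragraph{Approximate counting.}
Ben-Eliezer, Mitrovi\'c and Srivastava~\cite{BMS} achieved error $1+\eps$ in near-linear time for $k\le5$.
Ben-Eliezer and Even~\cite{BE} reached time $\tilde\fO(n^{7/4})$ for $k=6$.
They also observed that, by a result of Meeks~\cite{Meeks}, all copies of a fixed pattern can be listed in near-linear time per copy.

For general $k$, detection alone gives error $n^{k/2}$, since a nonzero count lies between $1$ and $n^k$.
Opler~\cite{Opler} proved that, for each fixed $\eps>0$, error $n^{(1/2-\eps)k}$ is \Wone-hard to achieve and cannot be achieved in time $f(k)\cdot n^{o(k/\log k)}$ under ETH.
As far as we know, this is the strongest previous inapproximability result for the problem.

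\paragraph{Hypotheses after ETH.}
Refutations of ETH were announced by OpenAI and by Anthropic in the autumn of 2026; see the account by the MIT Hardness Group~\cite{MIT}.
They do not affect \Wone-hardness, but they remove the support for the two running-time lower bounds above.
The older \emph{Satisfiability Hypothesis} (SH) of Stearns and Hunt~\cite{SH} remains open, and has been proposed as a replacement~\cite{MIT}.
None of our proofs depends on the status of ETH.

\subsection*{Our contribution}

We consider the error $n^{k/2-t}$ for an integer $t$ with $1\le t<k/2$.
Opler's theorem concerns $t=\Omega(k)$.
We extend hardness almost down to $t=\sqrt k$.

\begin{restatable}{theorem}{hardness}\label{thm:hard}
Let $t=t(k)$ be computable in time $k^{\fO(1)}$, with $1\le t(k)<k/2$ for $k\ge3$.
Consider the task of computing $\cnt$ with multiplicative error $n^{k/2-t}$.
\begin{enumerate}
\item If $t(k)/k^{2/3}$ is unbounded, then the task is \Wone-hard with respect to $k$.
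\item Suppose that $t(k)\ge k^{1/2+\eps}$ for some $\eps>0$ and all large $k$.
Then for every $\delta>0$, an algorithm for the task with running time $2^{k^{\fO(1)}}\cdot n^{\fO(1+t^{2-\delta}/k)}$ would refute SH.
\end{enumerate}
\end{restatable}

One might expect hardness for every unbounded $t$, because the obvious ways of improving on $n^{k/2}$, sampling $k$-tuples or listing copies, take time $n^{\Theta(t)}$.
In fact the bound in part (b) is essentially optimal.

\begin{restatable}{theorem}{algorithmthm}\label{thm:alg}
There is a deterministic algorithm that, given $\pi$, $\tau$ and an integer $1\le t<k/2$, computes $\cnt$ with multiplicative error $n^{k/2-t}$ in time $2^{\fO(k^3)}\cdot n^{1+\fO(t^2/k)}$.
\end{restatable}

In particular, error $n^{k/2-c\sqrt k}$ is achievable in FPT time for every constant $c$.
Under SH, the two theorems determine the best error achievable in time $2^{k^{\fO(1)}}\cdot n^{\fO(1)}$ to be
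\[
n^{k/2-k^{1/2+o(1)}}.
\]
For $t\ge k^{1/2+\eps}$ they also determine the best exponent of $n$ to be $t^{2-o(1)}/k$.

Part (b) of Theorem~\ref{thm:hard} restricts the dependence on $k$, and part (a) stops at $k^{2/3}$.
Our last result needs no hypothesis and explains what it would take to go further.
Let $\gamma(k,t)$ be the infimum of all $c\ge1$ such that, for these fixed $k$ and $t$, error $n^{k/2-t}$ is achievable in time $\fO(n^c)$.
Let $\beta(s)$ be the infimum of all $c\ge1$ such that binary constraint satisfaction (\CSP) with at most $s$ constraints and domains of size at most $N$ is solvable in time $\fO(N^c)$.

\begin{restatable}{theorem}{exponents}\label{thm:exp}
Let $1\le t<k/2$.
\begin{enumerate}
\item For every positive integer $L$ with $L\le k/t$ and $64L^2\le t$, we have
$\gamma(k,t)\ge\frac{tL}{4k}\cdot\beta\big(\lfloor t/(64L^2)\rfloor\big)$.
\item If $t\le k/32$, then $\gamma(k,t)\le1+\fO\big(\frac tk\sqrt{t\cdot\beta(64t)}\big)$.
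\item Let $\alpha\in[0,1]$ be rational. If \CSP{} is solvable in time $f(s)\cdot N^{\fO(s^\alpha)}$ for a computable $f$, then error $n^{k/2-t}$ is achievable in FPT time for $t=\fO(k^{2/(3+\alpha)})$.
\end{enumerate}
\end{restatable}

Under ETH, Marx's bound $\beta(s)=\Omega(s/\log s)$~\cite{Marx,CDNW} and part (a) give $\gamma(k,t)=\Omega(t^2/(k\log t))$.
Opler's theorem is the case $t=\lfloor\eps k\rfloor$.

If $\beta(s)=\Omega(s)$, then $\gamma(k,t)=\Theta(1+t^2/k)$, and the threshold for a bounded exponent is exactly $\Theta(\sqrt k)$.
If $\beta(s)=o(s)$, then by part (b) the exponent stays bounded for some $t=\omega(\sqrt k)$.
By part (c), \Wone-hardness for $t=\lfloor k^{2/3-\eps}\rfloor$ would show that $\FPT\ne\Wone$ alone rules out time $f(s)\cdot N^{\fO(s^\alpha)}$ for \CSP{}, for some $\alpha>0$.
We know of no such implication.

Our reduction follows the two steps of Opler~\cite{Opler}: encode a hard problem by left-aligned copies, and then inflate the leftmost point.
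For Theorem~\ref{thm:hard}(b) it is enough to change the parameters of his construction.
However, the resulting text has length $N^{\Theta(k/t)}$, so this is a parameterized reduction only for $t=\Omega(k)$.
In \S\,\ref{sec:left} we remove this obstacle by encoding each constraint one digit at a time, and in \S\,\ref{sec:inapprox} we prove Theorem~\ref{thm:hard}.
In \S\,\ref{sec:few} we show that a text with few copies has a weighted version of the Guillemot--Marx decomposition.
In \S\,\ref{sec:alg} we use it to prove Theorems~\ref{thm:alg} and~\ref{thm:exp}.

\section{Preliminaries}

\paragraph{Permutations and point sets.}
We write $[n]=\{1,\dots,n\}$ and identify a permutation $\tau$ with the point set $\{(i,\tau_i)\}$.
Conversely, a finite subset of a product of two linear orders defines a permutation, provided that no two points agree in a coordinate.
The points of a pattern are called its \emph{elements}.
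An \emph{embedding} maps the elements to points of the text and preserves the horizontal and the vertical order.
Embeddings correspond bijectively to copies.
An embedding is \emph{left-aligned} if it maps the leftmost element to the leftmost point.

\paragraph{Inflations and chains.}
To \emph{inflate} a point by a permutation is to replace the point by a tiny copy of that permutation.
A finite subset of a product of two linear orders is a \emph{$B$-chain} if it can be split into a sequence of \emph{blocks} of size at most $B$, such that each point of an earlier block is strictly smaller in both coordinates than each point of a later block.
A decreasing sequence of points meets at most one block of a chain.

\paragraph{Constraint satisfaction and parameterized complexity.}
An instance of \CSP{} consists of variables with finite domains and of constraints.
Each constraint lists the allowed pairs of values for two distinct variables, and each variable occurs in some constraint.
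The task is to decide whether some assignment satisfies all constraints.
The problem contains \textsc{Multicolored Clique}, so it is \Wone-hard with respect to the number of constraints; see~\cite{Cygan}.
We use SH in the following equivalent form~\cite[Lemma 2.1]{MIT}: for no $\eta>0$ can \textsc{3-SAT} with $m$ clauses be solved in time $2^{\fO(m^{1-\eta})}$.
All algorithms are deterministic.

\paragraph{Excluded permutation matrices.}
We use the Marcus--Tardos theorem with Fox's bound on the constant.

\begin{theorem}[\cite{MT,Fox}]\label{thm:MT}
There is an absolute integer constant $c$ such that the following holds for $c_k=2^{ck}$.
If a $0/1$ matrix has at most $r$ rows, at most $r$ columns and more than $c_kr$ ones, then for every $k$-pattern $\pi$, some $k$ of its ones lie in distinct rows and columns and are arranged as $\pi$.
\end{theorem}

\section{Hardness of left-aligned copies in unions of chains}\label{sec:left}

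We first encode \CSP{} by left-aligned copies in a text that consists of a few chains with small blocks.
The blocks can be much smaller than the domains, at the price of a longer pattern.

\begin{theorem}\label{thm:left}
Let $s,L\ge1$ and $d\ge2$ be integers and put $g=21sL^2$.
Given an instance of \CSP{} with at most $s$ constraints and domains of size at most $d^L$, one can compute in time $d^{2L}(g\log d)^{\fO(1)}$ permutations $\sigma$ and $\rho$ such that
\begin{enumerate}
\item $2\le|\sigma|\le g$,
\item $\rho$ is a union of at most $g$ many $d^2$-chains, each with at most $d^{2L}$ points, and
\item $\rho$ contains a left-aligned copy of $\sigma$ if and only if the instance is satisfiable.
\end{enumerate}
\end{theorem}

\begin{proof}
We turn every relation into a chain, and then apply a variant of the adjacency matrix construction of~\cite{BKM,Opler}.

\paragraph{Splitting values into digits.}
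Identify each domain with a subset of $[d]^L$, and replace each variable by $L$ \emph{digit variables} with domain $[d]$.
An original constraint becomes a relation $R\subseteq[d]^{2L}$ on digit variables $y_1,\dots,y_{2L}$.
We replace it by the following gadget.

Write $z_{0,j}=y_j$.
For $1\le i<j\le2L$, create a variable $z_{i,j}$ with domain $[d]^{i+1}$.
Write its value as $(p,x,y)$ with $p\in[d]^{i-1}$ and $x,y\in[d]$, and add two constraints requiring
\[
z_{i-1,i}=(p,x)\qquad\text{and}\qquad z_{i-1,j}=(p,y).
\]
By induction on $i$, these constraints hold exactly when $z_{i,j}=(y_1,\dots,y_i,y_j)$ for all $i<j$.
Finally, restrict the domain of $z_{2L-1,2L}$ to $R$.
The new instance is equivalent to the original one.

Order all domains lexicographically.
Each new relation has at most $d^{2L}$ pairs, and grouping them by the common prefix $p$ shows that it is a $d^2$-chain.
The new instance has $m\le2sL+s\binom{2L}{2}\le3sL^2$ variables and at most $4sL^2$ constraints, no two on the same pair of variables.

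\paragraph{Constructing the text $\rho$.}
Name the variables $1,\dots,m$, and name the values in each domain $1,2,\dots$ in increasing order.
Let $R_{uv}$ be the relation of the constraint on $(u,v)$, if there is one.
For each variable $u$, also let $R_{uu}$ be the equality relation on its domain.

The coordinates of our points are integer $4$-tuples, compared lexicographically.
In the following table, $u$ ranges over the variables, $a$ over the domain of $u$, and $j$ over $\{0,m+1\}$.
\[
\begin{array}{lll}
\text{points}&\text{horizontal coordinate}&\text{vertical coordinate}\\\hline
\text{anchor }p_1&(-m-1,0,0,0)&(0,1,0,0)\\
\text{anchor }p_2&(0,0,0,0)&(0,0,0,0)\\
\text{column pair of }(u,a)&(u,a,j,0)&(-u,a,-j,0)\\
\text{row pair of }(u,a)&(-u,a,-j,0)&(u,a,j,0)\\
\text{one point for each }(a,b)\in R_{uv}&(u,a,v,b)&(v,b,u,a)
\end{array}
\]
No two points agree in a coordinate, so they define a permutation $\rho$.
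Its leftmost point is $p_1$.

\paragraph{Constructing the pattern $\sigma$.}
Apply the same construction with every domain replaced by $\{1\}$ and every relation replaced by $\{(1,1)\}$.
This gives a permutation $\sigma$ of length at most $2+5m+4sL^2\le g$, which proves (a).

Assign each point of $\rho$ to the element of $\sigma$ obtained by changing its values $a,b$ to $1$.
The points assigned to one element form a single anchor, an increasing sequence, or a set with the block structure of some $R_{uv}$.
This proves (b).
Computing both permutations amounts to sorting the coordinates.

\paragraph{Correctness (``if'').}
Let $(a_u)$ be a satisfying assignment.
Take the anchors, both pairs of each $(u,a_u)$, and the point of $(a_u,a_v)$ in each relation $R_{uv}$.
Among these points each variable appears with only one value, so no comparison of coordinates depends on the values.
Hence they form a left-aligned copy of $\sigma$.

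\paragraph{Correctness (``only if'').}
Consider a left-aligned embedding of $\sigma$ into $\rho$.
In both permutations, the points below $p_1$ are $p_2$ and the column pairs.
In $\sigma$ they form a decreasing sequence of length $2m+1$.
In $\rho$, each column pair is decreasing, and the column pairs of one variable follow each other in increasing order.
So a decreasing sequence has at most two points for each variable, and if it has two, they form a pair.
It follows that $p_2$ is mapped to $p_2$, and the column pair of each variable $u$ is mapped to the column pair of some $(u,a_u)$.

The points horizontally between $p_1$ and $p_2$ are exactly the row pairs.
By the same argument, the row pair of each variable $v$ is mapped to the row pair of some $(v,b_v)$.

The element of $\sigma$ for $R_{uv}$ lies horizontally inside the column pair of $u$ and vertically inside the row pair of $v$.
Its image must therefore be the point with horizontal coordinate $(u,a_u,v,b_v)$, and so $(a_u,b_v)\in R_{uv}$.
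The relations $R_{uu}$ give $a_u=b_u$, and the remaining relations show that $(a_u)$ is a satisfying assignment.
\end{proof}

\section{Inapproximability with error $n^{k/2-t}$}\label{sec:inapprox}

We now create a gap by Opler's inflation~\cite{Opler}.
In our setting the inflated part makes up almost the whole pattern, and the chains limit the number of copies in a no-instance.

\begin{theorem}\label{thm:gap}
Let $k,t,s,L$ be positive integers with $2t<k$, $L\le k/t$ and $64sL^2\le t$.
Given an instance of \CSP{} with at most $s$ constraints and domains of size at most $N\ge2$, one can compute a $k$-pattern $\pi$, a text $\tau$ of length
\[
n\le\big(2kN^{1/L}\big)^{4k/t},
\]
and an integer $A$ with the following property.
If the instance is satisfiable, then $\cnt>A\cdot n^{k-2t}$, and otherwise $\cnt\le A$.
The computation takes time $n\cdot(k\log n)^{\fO(1)}$.
\end{theorem}

\begin{proof}
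Apply Theorem~\ref{thm:left} with $d=\lceil N^{1/L}\rceil$ to obtain $\sigma$ and $\rho$.
Note that $3g\le t$.
Put
\[
q=k-|\sigma|+1,\qquad M=(kd)^{2\lceil k/t\rceil},\qquad A=M^{2g}(gd^2)^k.
\]
Then $2\le q\le k-1$ and $|\rho|\le gd^{2L}\le M$.

Obtain $\pi$ by inflating the leftmost element of $\sigma$ by a decreasing sequence of length $q$.
Obtain $\tau$ by inflating the leftmost point of $\rho$ by $q$ increasing \emph{runs} of length $M$, each lying to the right of and below the previous one.
We call the inflated part of $\tau$ its \emph{head}.
The pattern has length $k$.
Since $k/t>2$ and $d\le2N^{1/L}$, the text has length
\[
M\le n\le kM\le(kd)^{2k/t+3}\le\big(2kN^{1/L}\big)^{4k/t}.
\]
The time bound follows from Theorem~\ref{thm:left}.

\paragraph{The instance is satisfiable.}
Take a left-aligned copy of $\sigma$ in $\rho$, and replace its first point by one point from each run.
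This gives $M^q\ge M^{k-g}$ copies of $\pi$.
On the other hand, $n\le kM$, $g<k$ and $(kd)^{2k}\le M^t$ imply
\[
A\cdot n^{k-2t}<M^{k+2g-2t}(kd)^{2k}\le M^{k+2g-t}\le M^{k-g}.
\]

\paragraph{The instance is unsatisfiable.}
We claim that no copy of $\pi$ meets the head.
Otherwise, the elements mapped to the head are the first $j$ elements of $\pi$ for some $j\ge1$.

Suppose that $j>q$.
The first $q$ elements are decreasing, so they occupy one run each.
Then the $(q+1)$-st element lies in the last run, which places it vertically between the $q$-th and the $(q-1)$-st element.
This is impossible, because the first $q$ elements of $\pi$ have consecutive values.

Hence $j\le q$.
Now the first element lies in the head and the last $|\sigma|-1$ elements lie outside it.
Their images give a left-aligned copy of $\sigma$ in $\rho$, contrary to Theorem~\ref{thm:left}(c).
This proves the claim.

Every copy of $\pi$ thus lies in $\rho$.
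Its first $q$ points are decreasing, so they meet at most one block of each chain.
We can choose one block from every chain in at most $M^g$ ways, the first $q$ points within these blocks in at most $(gd^2)^q$ ways, and the remaining points in at most $M^g$ ways.
Therefore $\cnt\le A$.
\end{proof}

An estimate with error $n^{k/2-t}$ exceeds $A\cdot n^{k/2-t}$ exactly when the instance is satisfiable.
So a single call to an approximation algorithm decides the instance.

To apply SH, we need the known reduction from \textsc{3-SAT} to sparse constraint satisfaction~\cite{Marx,KMPS,CDNW} with a number of constraints that grows with the formula.
We include a proof, following the approach of Curticapean, D\"oring, Neuen and Wang~\cite{CDNW}.

\begin{lemma}\label{lem:route}
Let $2\le r\le m$, where $r$ is a power of two.
A 3-CNF formula with $m$ clauses can be transformed in time $2^{\fO(m/r)}m^{\fO(1)}$ into an equivalent instance of \CSP{} with $\fO(r\log r)$ constraints and domains of size $2^{\fO(m/r)}$.
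\end{lemma}

\begin{proof}
By repeating literals and clauses, assume that each clause has three literals and that $r$ divides $m$.
Split the clauses into $r$ equal \emph{source groups}.
Sort the $3m$ occurrences of Boolean variables by variable, and cut this list into $r$ equal \emph{target groups}.
Viewed as edges from their source group to their target group, the occurrences form a regular bipartite multigraph.
It splits into $3m/r$ perfect matchings.

The Bene\v s network~\cite{Benes} is a graph with $r$ inputs, $r$ outputs and $\fO(r\log r)$ edges.
Every bijection from its inputs to its outputs is realized by vertex-disjoint paths, which can be found in polynomial time.
Routing each matching gives every occurrence a path from its source group to its target group, with at most $3m/r$ paths through any vertex.

Create a variable for each vertex of the network.
Its values are the truth assignments to the occurrences routed through that vertex.
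Require adjacent vertices to agree on the occurrences they share.
At an input, allow only assignments that satisfy its clauses.
Require occurrences of the same Boolean variable to agree within each output and between consecutive outputs.
The solutions correspond to the satisfying assignments of the formula.
\end{proof}

\hardness*
\begin{proof}
(a) Given an instance of \CSP{} with $s$ constraints, search for a $k\ge3$ with $t(k)^3\ge64sk^2$.
Such a $k$ exists and is computable from $s$.
Put $L=\lfloor k/t\rfloor$, so that $64sL^2\le t$ and $L\ge k/(2t)$.
Theorem~\ref{thm:gap} produces a text of length at most $(2k)^{4k}N^8$, and hence it is a parameterized reduction.

(b) Suppose that an algorithm runs in time $\fO\big(2^{k^c}n^{c(1+t^{2-\delta}/k)}\big)$ for some $c\ge1$.
Given a formula with a large number $m$ of clauses, put $k=\lceil m^{1/(2c)}\rceil$ and $t=t(k)$.
Apply Lemma~\ref{lem:route} with $r=\Theta(t/\log t)$, chosen so that there are at most $t/64$ constraints.
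Then apply Theorem~\ref{thm:gap} with $L=1$.
Since $t\le m$, we get
\[
\log n=\fO\Big(\frac kt\Big(\log k+\frac{m\log t}{t}\Big)\Big)=\fO\Big(\frac{mk\log k}{t^2}\Big).
\]
The logarithm of the total running time, including the reductions, is
\[
\fO\big(\sqrt m+m\log k\cdot(k/t^2+t^{-\delta})\big)
=\fO\big(\sqrt m+m\log k\cdot(k^{-2\eps}+k^{-\delta/2})\big).
\]
This is $\fO(m^{1-\eta})$ for some $\eta>0$, which contradicts SH.
\end{proof}

\section{Decomposing texts with few copies}\label{sec:few}

Throughout this section, fix an integer $d$ with $2\le d\le n$.
A \emph{division} partitions the text into \emph{columns} of horizontally consecutive points, and also into \emph{rows} of vertically consecutive points.
Rows and columns are called \emph{lines}.
A \emph{cell} is a nonempty intersection of a row and a column.
It is \emph{heavy} if it has at least $d$ points, and \emph{light} otherwise.
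The \emph{weight} of a cell $Z$ is $\min(|Z|,d)$, and the weight of a line is the total weight of its cells.

Put $K=48c_k=2^{\fO(k)}$.
A \emph{hierarchy} is a sequence of divisions, indexed by \emph{levels} $0,\dots,h$, with three properties:
\begin{itemize}
\item level $0$ has one row and one column, and at level $h$ every line is a single point;
\item level $\ell$ arises from level $\ell+1$ by merging disjoint pairs of adjacent lines, all of the same direction;
\item every line at every level has weight at most $Kd$.
\end{itemize}
Thus every line has at most $K$ heavy cells, and at most $Kd$ points in light cells.
Every line or cell is the union of at most two lines or cells of the next level.

The following lemma is a weighted form of the merging procedure of Guillemot and Marx~\cite{GM}.
Its first step is a standard sampling argument, which Fishelson and Gunby~\cite{FG} used to prove a supersaturation version of the Marcus--Tardos theorem.
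Randomness appears only in the analysis.

\begin{lemma}\label{lem:hier}
In time $n\cdot(k\log n)^{\fO(1)}$, one can either conclude that $\cnt>d^k$ or construct a hierarchy with $h=\fO(\log n)$.
\end{lemma}

\begin{proof}
Suppose that $\cnt\le d^k$, and consider a division with $r$ lines whose cells have total weight $W$.
Keep each point independently with probability $1/d$.
A cell of weight $x$ retains a point with probability at least $1-e^{-x/d}\ge x/(2d)$.
The expected number of surviving copies is at most $1$.
Delete one point from each of them.
The remaining set has no copy of $\pi$, so it meets at most $c_kr$ cells by Theorem~\ref{thm:MT}.
Taking expectations gives $W/(2d)-1\le c_kr$, and hence
\begin{equation}\label{eq:weight}
W\le4c_kdr.
\end{equation}

The algorithm starts from the finest division and repeats the following round while there are $r\ge3$ lines.
If~\eqref{eq:weight} fails, it reports that $\cnt>d^k$.
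Otherwise, it takes a direction with at least $r/2$ lines and forms at least $r/6$ disjoint pairs of adjacent lines in that direction.
It merges each pair of total weight at most $Kd$.
By~\eqref{eq:weight}, fewer than $r/12$ pairs are too heavy, so the number of lines drops by at least $r/12$.
Hence there are $\fO(\log n)$ rounds.

Since $x\mapsto\min(x,d)$ is subadditive, a merged line has weight at most $Kd$, and no line of the other direction gains weight.
\end{proof}

\paragraph{Types of copies.}
Fix a hierarchy.
The \emph{depth} of a point is the last level at which its cell is heavy.
A point of depth $\ell$ lies in a light cell of level $\ell+1$.
Therefore a cell of level $\ell$ has at most $2d$ points of depth $\ell$, and a line of level $\ell$ has at most $2Kd$ such points.

A \emph{horizontal link} is a pair of horizontally consecutive elements of $\pi$, and a \emph{vertical link} is a pair of vertically consecutive elements.
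A pair of both kinds counts as two links.
Each element belongs to at most four links.

The \emph{type} of an embedding $\phi$ consists of the following numbers:
\begin{itemize}
\item for each element $i$, the depth $\lambda_i$ of $\phi(i)$;
\item for each horizontal (vertical) link $e$, the last level $\mu_e$ at which the images of its ends share a column (row).
\end{itemize}
All these numbers lie in $\{0,\dots,h-1\}$, so there are at most $h^{3k}$ types.
An element $i$ is \emph{tied} if $\mu_e\ge\lambda_i$ for some link $e$ containing $i$, and \emph{free} otherwise.
This depends only on the type.

One copy with few tied elements certifies that the count is large, while the absence of such a copy certifies that the count is far below $n^k$.

\begin{lemma}\label{lem:tied}
Let $1\le b\le k$ and suppose that $2Kd\le n$.
\begin{enumerate}
\item If some copy has at most $b$ tied elements, then $\cnt\ge d^{k-b}$.
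\item At most $h^{3k}n^k(2Kd/n)^{b/2}$ copies have more than $b$ tied elements.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\phi$ be such an embedding and let $i$ be a free element.
The column of level $\lambda_i$ containing $\phi(i)$ avoids the images of the horizontal neighbors of $i$.
Being an interval, it contains no other point of the copy.
Any two columns of the hierarchy are nested or disjoint, so the columns obtained from different free elements are disjoint.
The same holds for rows.
We may therefore move each free $\phi(i)$ independently within its heavy cell of level $\lambda_i$, and always obtain a copy.

(b) Fix a type with more than $b$ tied elements.
For each tied $i$, choose a link $e=\{i,j\}$ with $\mu_e\ge\lambda_i$ and draw an arrow from $i$ to $j$.
The directed cycles are disjoint and have length at least two.
Deleting one arrow from each cycle leaves an acyclic set of at least $b/2$ arrows.

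Choose the images of the elements so that $j$ precedes $i$ whenever there is an arrow from $i$ to $j$.
For such an arrow, $\phi(i)$ is a point of depth $\lambda_i$ in a line of level $\lambda_i$ determined by $\phi(j)$.
So it has at most $2Kd$ options.
Every other element has at most $n$ options.
Summing over the types gives the bound.
\end{proof}

\section{The approximation algorithm}\label{sec:alg}

It remains to search for a copy with at most $b$ tied elements.
We do this in time exponential in $b$ with base $d$, which is much smaller than $n$.
The search is a dynamic program over connected parts of the pattern, as in~\cite{GM,BKTW}.
We state it with an oracle for \CSP{} and a trade-off parameter $w$, so that it also yields Theorem~\ref{thm:exp}.

\begin{theorem}\label{thm:dp}
Let $1\le w\le b\le k$.
Given a hierarchy with $h=\fO(\log n)$, one can decide whether some copy has at most $b$ tied elements in time
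\[
2^{\fO(k^3)}\cdot(\log n)^{\fO(k)}\cdot n\cdot d^{\fO(w+b/w)},
\]
using an oracle for \CSP{} with at most $4b$ constraints and domains of size at most $d^w$.
\end{theorem}

\begin{proof}
We try every type with at most $b$ tied elements.
Fix one.
At most $4b$ links have a tied end.

A pair of points \emph{satisfies} a horizontal link $e$ if the points are in the order prescribed by $\pi$ and the last level at which they share a column is $\mu_e$.
This depends only on their columns at level $\mu_e+1$.
Vertical links are treated in the same way, using rows.

\paragraph{Clusters.}
Let $G_\ell$ be the graph on the elements $i$ with $\lambda_i\ge\ell$ whose edges are the links $e$ between them with $\mu_e\ge\ell$.
Its components are the \emph{clusters of level $\ell$}.
We write $\ell(X)$ for the level of a cluster $X$, and we regard clusters of different levels as different.
The graph $G_0$ is connected, and each cluster of positive level is contained in a unique \emph{parent} one level above.
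So the clusters form a rooted tree with at most $kh$ nodes.

Let $E(X)$ be the set of links $e$ with $\mu_e\ge\ell(X)$ and at least one end in $X$.
The \emph{boundary} $\partial X$ consists of those links in $E(X)$ that have an end outside $X$.
Let $\Gamma(X)$ be the set of these \emph{outer ends}.
By the definition of clusters, a link $e=\{i,j\}$ lies in $\partial X$ with outer end $j$ exactly when
\begin{equation}\label{eq:boundary}
i\in X\qquad\text{and}\qquad\lambda_j<\ell(X)\le\mu_e.
\end{equation}
In particular, an outer end is tied, and it is the end of smaller depth.

A \emph{solution} for $X$ is a map $\phi$ from $X\cup\Gamma(X)$ to the text that gives each element $i$ a point of depth $\lambda_i$ and satisfies all links in $E(X)$.
It restricts to a solution for every descendant of $X$.
The solutions for the root are exactly the embeddings of our type.
The \emph{state} of a solution consists of the cells of level $\ell(X)$ containing $\phi(i)$ for $i\in X$, together with the points $\phi(j)$ for $j\in\Gamma(X)$.

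The cells in a state are heavy, $X$ is connected, and each line has at most $K$ heavy cells.
Traversing a spanning tree of $X$ gives the following fact.
\begin{quote}
$(*)$ Given one cell or one point of the state, there are at most $K^k$ possibilities for all of its cells.
\end{quote}
Once the cells are known, each $\phi(j)$ with $j\in\Gamma(X)$ lies in a light cell of a known line, and so it has at most $Kd$ options.
Hence we can list at most $nK^k(Kd)^{|\partial X|}$ candidates that include the states of all solutions.

Call $X$ \emph{narrow} if $|\partial X|\le w$, and \emph{wide} otherwise.
Working upwards in the tree, we compute for each narrow cluster its \emph{table}, the set of states of its solutions.
The root is narrow, and its table is nonempty exactly when a copy of our type exists.

\paragraph{Frames.}
Fix a narrow cluster $X$, and suppose that the tables of its narrow proper descendants are known.
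Let $\cW$ consist of $X$ and all clusters reachable from $X$ by descending through wide clusters only.
Let $\cN$ be the set of narrow children of the members of $\cW$.
The members of $\cN$ are pairwise disjoint.

For $i\in X$, let $\ell_i$ be the largest level of a member of $\cW$ containing $i$.
If $\ell_i=\lambda_i$, we call $i$ \emph{settled}.
Otherwise, $i$ belongs to a member of $\cN$, and this member has level $\ell_i+1$.
Settled elements belong to no member of $\cN$.
We also need the following observation.
\begin{quote}
$(**)$ Let $Y\in\cW\cup\cN$ and $j\in\Gamma(Y)$.
Then either $j\in\Gamma(X)$, or $j$ belongs to a member of $\cW$ of level $\lambda_j$ and so is settled.
\end{quote}
Indeed, take a link in $\partial Y$ with outer end $j$.
If $\lambda_j<\ell(X)$, then this link lies in $\partial X$ by~\eqref{eq:boundary}.
Otherwise it is an edge of $G_{\lambda_j}$, so $j$ belongs to the ancestor of $Y$ at level $\lambda_j$.
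That ancestor is in $\cW$.

The \emph{frame} of a solution $\phi$ for $X$ consists of the cell $Z_i$ of level $\ell_i+1$ containing $\phi(i)$, for each $i\in X$, and of the points $\phi(j)$ for $j\in\Gamma(X)$.
The frame determines the state.
So it suffices to list candidates for the frames, and to test each of them.

\paragraph{Listing the frames.}
We first select a few links that meet the boundaries of all wide members of $\cW$.
While some wide member has no selected link in its boundary, take such a member $Y$ of the largest level.
Select a link of $\partial Y$ whose outer end has the smallest depth.

The clusters taken in this way have pairwise disjoint boundaries.
To see this, suppose that $Y$ is taken before $Y'$ and that $e\in\partial Y\cap\partial Y'$.
Both clusters contain the deeper end of $e$, and $\ell(Y')\le\ell(Y)$, so $Y\subseteq Y'$.
The outer end of the link selected for $Y$ is no deeper than the outer end of $e$.
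By~\eqref{eq:boundary}, the selected link lies in $\partial Y'$, and so $Y'$ would not have been taken.

Each of these boundaries has more than $w$ links, all with a tied end.
Hence at most $4b/w$ links are selected.
Call their outer ends \emph{pins}.
For each $Y\in\cW\setminus\{X\}$, the set $\Gamma(Y)$ contains a pin.

We now enumerate the frames in three steps.
\begin{itemize}
\item Choose the state of $X$, in at most $nK^k(Kd)^w$ ways.
\item Choose the images of the pins in order of increasing depth.
The image of a pin in $\Gamma(X)$ is already known.
By $(**)$, any other pin $j$ belongs to some $Y\in\cW$ of level $\lambda_j$.
Either $Y=X$, or $\Gamma(Y)$ contains a pin of smaller depth.
By $(*)$, there are at most $K^k$ options for the cell of level $\lambda_j$ containing $\phi(j)$, and hence at most $2dK^k$ options for $\phi(j)$.
\item For each $i\in X$, apply $(*)$ to the cluster of level $\ell_i$ containing $i$.
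This cluster is $X$ or has a pin among its outer ends, so there are at most $2K^k$ options for $Z_i$.
\end{itemize}
Altogether we list at most
\[
nK^k(Kd)^w(2dK^k)^{4b/w}(2K^k)^k\le2^{\fO(k^3)}\cdot n\cdot d^{\,w+4b/w}
\]
candidates, and they include the frame of every solution.

\paragraph{Testing a frame.}
Fix a candidate.
First check the depths of the points given for $\Gamma(X)$.
For each settled $i$, check that $Z_i$ is light and lies in a heavy cell of level $\ell_i$.
Then all points of $Z_i$ have depth $\lambda_i$.

Let $U$ be the set of elements that are both settled and tied.
For $i\in U$, regard $\phi(i)$ as a variable with domain $Z_i$, which has fewer than $d$ points.
We impose two kinds of conditions.

First, for each $Y\in\cN$, the cells $(Z_i)_{i\in Y}$ and the points $(\phi(j))_{j\in\Gamma(Y)}$ must form a state in the table of $Y$.
By $(**)$, we have $\Gamma(Y)\subseteq U\cup\Gamma(X)$, so this is a condition on at most $w$ variables.
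We express it by a new variable that ranges over the at most $d^w$ allowed tuples, with one binary constraint for each coordinate.

Second, we require each link $e\in E(X)\setminus\bigcup_{Y\in\cN}E(Y)$ to be satisfied.
If $i\in X\setminus U$ is an end of such a link, then $\mu_e\le\ell_i$.
For $i\in Y\in\cN$, this holds because $e\notin E(Y)$.
For a settled $i$, it holds because $i$ is free.
Thus $Z_i$ determines all that matters about $\phi(i)$, and $e$ is a condition on at most two variables.

Conditions on no variable are checked directly, and conditions on one variable restrict its domain.
A variable in no binary constraint is dropped after checking that its domain is nonempty.
Each binary constraint can be charged to a different link with a tied end, so there are at most $4b$ of them.
We pass the instance to the oracle.

A solution with the given frame satisfies all these conditions.
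Conversely, suppose that the instance is satisfiable.
For each $Y\in\cN$, choose a solution with the resulting state.
For each free settled $i$, choose any point of $Z_i$.
The domains of these partial maps overlap only in $U\cup\Gamma(X)$, where the maps agree.
Together they have the correct depths and satisfy every link of $E(X)$.
So they form a solution for $X$ with the given frame.

Each test takes time $d^{\fO(w)}(k\log n)^{\fO(1)}$ and one oracle call.
Multiplying by the numbers of types, clusters and candidates gives the claimed bound.
\end{proof}

We now choose $d$ and $b$.

\begin{lemma}\label{lem:oracle}
Let $1\le w\le t\le k/32$.
One can compute $\cnt$ with multiplicative error $n^{k/2-t}$ in time
\[
2^{\fO(k^3)}\cdot n^{1+\fO((w+t/w)\cdot t/k)},
\]
using an oracle for \CSP{} with at most $64t$ constraints and domains of size at most $(2n^{4t/k})^w$.
\end{lemma}

\begin{proof}
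Put $d=\lceil n^{4t/k}\rceil\le2n^{4t/k}\le2n^{1/8}$ and $b=16t\le k/2$.
If $n\le2^{Ck^2}$ for a sufficiently large absolute constant $C$, we count exactly by brute force in time $2^{\fO(k^3)}$.
Otherwise, we have $2Kd\le n^{1/2}$, and the height $h$ in Lemma~\ref{lem:hier} satisfies $2h^{3k}\le n$.

Run the detection algorithm of Guillemot and Marx, and output $0$ if there is no copy.
Then apply Lemma~\ref{lem:hier}, and if it returns a hierarchy, apply Theorem~\ref{thm:dp}.
There are two cases.

Suppose that Lemma~\ref{lem:hier} reports $\cnt>d^k$, or that some copy has at most $b$ tied elements.
Using Lemma~\ref{lem:tied}(a) in the latter case, we get
\[
n^{2t}\le d^{k/2}\le\cnt\le n^k/2.
\]
We output $\lfloor n^{k/2+t}\rfloor$.

Otherwise, every copy has more than $b$ tied elements.
Lemma~\ref{lem:tied}(b) gives
\[
1\le\cnt\le h^{3k}n^{k-4t}\le n^{k-2t}/2.
\]
We output $\lfloor n^{k/2-t}\rfloor$.

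Rounding down loses at most a factor of two, so in both cases the error is at most $n^{k/2-t}$.
The running time follows from Theorem~\ref{thm:dp} and the estimate $(\log n)^{\fO(k)}\le2^{\fO(k\log k)}n^{1/k}$.
\end{proof}

\algorithmthm*
\begin{proof}
If $t>k/32$, then $k=\fO(t^2/k)$ and we count by brute force.
Otherwise, apply Lemma~\ref{lem:oracle} with $w=1$.
Each oracle instance has at most $128t$ variables, with domains of size at most $2n^{4t/k}$.
Exhaustive search solves it in time $2^{\fO(k)}n^{\fO(t^2/k)}$.
\end{proof}

\exponents*
\begin{proof}
(a) Apply Theorem~\ref{thm:gap} with $s=\lfloor t/(64L^2)\rfloor$.
For fixed $k$ and $t$, it produces in time $\tilde\fO(n)$ a text of length $n=\fO(N^{4k/(tL)})$.
Since $\gamma(k,t)\ge1$, this gives $\beta(s)\le\frac{4k}{tL}\gamma(k,t)$.

(b) Write $\beta=\beta(64t)$, so that $1\le\beta=\fO(t)$.
Solve the oracle instances in Lemma~\ref{lem:oracle} by an algorithm with exponent at most $2\beta$.
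This gives
\[
\gamma(k,t)\le1+\fO\Big(\frac tk\Big(w\beta+\frac tw\Big)\Big).
\]
The choice $w=\lceil\sqrt{t/\beta}\,\rceil$ yields the bound.

(c) For all large $k$ we have $t\le k/32$, and the remaining values of $k$ are handled by brute force.
Use the assumed algorithm as the oracle in Lemma~\ref{lem:oracle}, with $w=\lceil t^{(1-\alpha)/2}\rceil$.
The exponent of $n$ is $1+\fO(t^{(3+\alpha)/2}/k)$, which is bounded for $t=\fO(k^{2/(3+\alpha)})$.
\end{proof}

Two gaps remain.
Under SH we locate the threshold only up to a factor $k^{o(1)}$, and under $\FPT\ne\Wone$ alone we place it only between $k^{1/2}$ and $k^{2/3}$.
Theorem~\ref{thm:exp} ties both gaps to the complexity of \CSP{}.
Its bounds agree up to constant factors when $\beta(s)=\Omega(s)$, and we leave open whether $\gamma(k,t)$ is determined by $\beta$ in general.

\end{document}
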